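\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Singularities of multiple Lerch zeta functions]
{The exact set of singularities of multiple Lerch zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we determine the polar hyperplanes of the multiple
Lerch zeta functions, in every depth and for all values of the
parameters. We also allow complex twists, shifts and weights. In this
generality, the cancelled hyperplanes involving at least three
variables form two families together with one sporadic example. The
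main step is a $p$-adic proof that Apostol--Bernoulli polynomials have
no zero of multiplicity greater than two.
\end{abstract}

\maketitle

\section{Introduction and statements of the theorems}

In 1887, Lerch \cite{ML} studied the series
$\sum_{n\ge1}e(\lambda n)(n+\alpha)^{-s}$, where
$e(\lambda):=e^{2\pi\iota\lambda}$. It extends to an entire function
unless $\lambda$ is an integer, in which case there is one pole, at
$s=1$. In several variables the poles are harder to locate. For integers
$r\ge1$ and $q\ge0$, put
$$
U_r(q):=\{(s_1,\ldots,s_r)\in\C^r \mid
\Re(s_1+\cdots+s_i)>i-q \text{ for } 1\le i\le r\}.
$$
Given $\lambda_j,\alpha_j\in[0,1)$, the multiple Lerch zeta function of
depth $r$ is defined on $U_r(0)$ by
\begin{equation}\label{lerch}
L_r(s_1,\ldots,s_r):=\sum_{n_1>\cdots>n_r>0}\ \prod_{j=1}^r
\frac{e(\lambda_jn_j)}{(n_j+\alpha_j)^{s_j}}.
\end{equation}
Write $c_j:=e(\lambda_1+\cdots+\lambda_j)$, let $\nu_i$ be the number of
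$j\le i$ with $c_j=1$, and set
$$
\Pi_{i,N}:=\{(s_1,\ldots,s_r)\in\C^r\mid s_1+\cdots+s_i=\nu_i-N\}.
$$
We call $\Pi_{i,N}$ a \emph{candidate hyperplane} if $c_i=1$ and either
$(i,N)=(1,0)$, or $2\le i\le r$ and $N$ is a non-negative integer.

Gun and Saha \cite[Theorems 1 and 2]{GS} continued $L_r$ meromorphically
to $\C^r$ and showed that its only possible singularities are simple
poles along the candidate hyperplanes. They decided which of these are
polar when $\lambda_1=\cdots=\lambda_r=0$ \cite[Theorem 3]{GS}. Our
first theorem removes this restriction. As usual, $B_n$ and $E_n$ are
the Bernoulli and Euler polynomials.

\begin{thm}\label{main}
Let $\lambda_j,\alpha_j\in[0,1)$ be arbitrary. Then $L_r$ has a simple
pole along every candidate hyperplane, with exactly the following
exceptions:
\begin{itemize}
\item $\Pi_{2,N}$, when $\lambda_1=\lambda_2=0$ and
$B_N(\alpha_2-\alpha_1)=0$;
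\item $\Pi_{2,N}$, when $\lambda_1=\lambda_2=1/2$ and
$E_N(\alpha_2-\alpha_1)=0$.
\end{itemize}
\end{thm}

We in fact solve the problem for complex parameters. Suppose that
\begin{equation}\label{range}
0<|c_j|\le1,\qquad \Re\gamma_j>0,\qquad
\Re(\alpha_j+\gamma_j+\cdots+\gamma_r)>0
\end{equation}
for $1\le j\le r$, and define, with principal branches,
\begin{equation}\label{general}
Z_r(s_1,\ldots,s_r):=\sum_{m_1,\ldots,m_r\ge1}\ \prod_{j=1}^r
\frac{c_j^{m_j}}{(\alpha_j+\gamma_jm_j+\cdots+\gamma_rm_r)^{s_j}}.
\end{equation}
Taking $\gamma_j=1$ and $n_j=m_j+\cdots+m_r$ gives back \eqref{lerch}.
The candidate hyperplanes of $Z_r$ are defined from the $c_j$ as before.
Put
$$
a_d:=(\alpha_{d+1}-\alpha_d)/\gamma_d\qquad(1\le d<r).
$$
Under \eqref{range}, these can be arbitrary complex numbers. Finally,
define monic polynomials $P_n(a,c)$ in $a$ by $P_n(a,1):=B_n(a)$ and
$$
\frac{(1-c)e^{aX}}{e^X-c}=\sum_{n\ge0}P_n(a,c)\frac{X^n}{n!}
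\qquad(c\ne0,1).
$$
Up to normalisation, they are the Apostol--Bernoulli (or
Frobenius--Euler) polynomials \cite{TA}, and $P_n(a,-1)=E_n(a)$.

\begin{thm}\label{complex}
Assume \eqref{range}. The function $Z_r$ is meromorphic on $\C^r$, its
poles are simple, and they lie along candidate hyperplanes. Let
$\Pi_{i,N}$ be a candidate hyperplane.
\begin{itemize}
\item If $i=1$, it is polar.
\item If $i=2$, it is polar if and only if $P_N(a_1,c_1)\ne0$. This
holds for at least one of any three consecutive values of $N$.
\item If $i\ge3$, it fails to be polar precisely in the following cases:
\begin{enumerate}
\item[(a)] $N=1$ and $a_d=1/(1-c_d)$ for all $d<i$, where $1/(1-c_d)$ is
to be read as $1/2$ when $c_d=1$;
\item[(b)] $N$ is odd, and $a_d=1/2$ and $c_d\in\{1,-1\}$ for all $d<i$;
\item[(c)] $i=N=3$, $a_1=a_2=(1+\sqrt2)/2$ and $c_1=c_2=2\sqrt2-3$.
\end{enumerate}
\end{itemize}
\end{thm}

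\begin{rmk}
Case (b) occurs for $c_j=\gamma_j=1$ and
$(\alpha_1,\alpha_2,\alpha_3)=(0,1/2,1)$. So Theorem \ref{main} would be
false for shifts in the closed interval $[0,1]$.
\end{rmk}

These results rest on two theorems about the zeros of $P_n$.

\begin{thm}\label{triple}
For every complex $c\ne0$ and every $n$, the zeros of $P_n(\cdot,c)$
have multiplicity at most two. If $c$ is a root of unity other than
$-1$, they are all simple.
\end{thm}

\begin{thm}\label{real}
If $|c|=1$ and $c\ne\pm1$, then $P_n(a,c)\ne0$ for all $n\ge0$ and all
real $a\in[-1,2]$.
\end{thm}

\begin{rmk}
Brillhart \cite{JB} (odd degree) and Dilcher \cite{KD} (even degree)
proved that Bernoulli polynomials have only simple zeros; we use this
for $c=1$. Brillhart also showed that the only Euler polynomial with a
multiple zero is $E_5(a)=(a-\frac12)(a^2-a-1)^2$. In particular, the
bound two in Theorem \ref{triple} is attained. For $0\le a\le1$,
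Theorem \ref{real} follows from the known fact that the Euler--Frobenius
polynomials have real roots (see \cite{SJ}). For Theorem \ref{main},
negative $a$ are needed as well.
\end{rmk}

Let us compare these statements with earlier work. The continuation of
\eqref{general} is contained in the work of Komori \cite{YK}. The exact
set of poles was found by Akiyama, Egami and Tanigawa \cite{AET} for the
multiple zeta functions. Without twists, it was found by Akiyama and
Ishikawa \cite{AI} for rational shifts and by Gun and Saha \cite{GS} for
all shifts in $[0,1)$. Without shifts, it was found by Furusho, Komori,
Matsumoto and Tsumura \cite[Theorem 1.4]{FKMT} when $|c_j|=1$, and by
Saha \cite{BS} when $\gamma_j=1$ and $|c_j|\le1$. Theorem \ref{complex}
covers all these settings and lets twists and shifts occur together.
None of the cases (a)--(c) arises in these earlier results.

Our reduction of the problem to the polynomials $P_n$ follows the ideas
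of \cite{AET,FKMT,GS}. What was missing is the information about their
zeros, an obstacle pointed out in \cite[\S4]{GS}. The idea of studying
multiple zeros at the prime $2$ comes from \cite{JB,KD}. Since $c$ is
now unknown too, we combine it with a uniqueness argument and with
estimates at all the other primes.

Section 2 contains the computation of the residues and a criterion for
their vanishing. Theorems \ref{triple} and \ref{real} are proved in
Sections 3 and 4. In Section 5 we deduce Theorems \ref{main} and
\ref{complex}, and spell out the case of rational shifts.

\section{Intermediate results and computation of residues}

In this section we assume \eqref{range}. Put
$x_j:=\alpha_j+\gamma_jm_j+\cdots+\gamma_rm_r$ and
$n_j:=m_j+\cdots+m_r$. Then $\Re x_j\asymp|x_j|\asymp n_j$. The series
$\sum_{n_1>\cdots>n_r>0}n_1^{-s_1}\cdots n_r^{-s_r}$ converges normally
on compact subsets of $U_r(0)$ (see \cite{MSV}), and hence so does
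\eqref{general}. We write $Z_{r-i}$ for the function formed with the
parameters of index greater than $i$, and $Z_0:=1$.

Let $(s)_k:=\Gamma(s+k)/\Gamma(s)$ for $k\ge-1$; this differs from the
notation of \cite{GS}. Let $\epsilon_d$ be $1$ if $c_d=1$ and $0$
otherwise, and expand
$$
\frac{ce^{aX}}{e^X-c}=\sum_k b_k(a,c)X^k .
$$
The coefficient $b_k(a_d,c_d)$ vanishes for $k<-\epsilon_d$. For
$k\ge-\epsilon_d$ it is a non-zero multiple of
$P_{k+\epsilon_d}(a_d,c_d)$. The next proposition is a truncated form of
the telescoping argument of Ramanujan used in \cite{GS}.

\begin{prop}\label{reduction}
The function $Z_1(s)-\epsilon_1/(\gamma_1(s-1))$ is entire. For $r\ge2$
and $q\ge1$, the difference
$$
Z_r(s_1,\ldots,s_r)-\sum_{k=-\epsilon_1}^{q-1}
b_k(a_1,c_1)\gamma_1^k(s_1)_k\,Z_{r-1}(s_1+s_2+k,s_3,\ldots,s_r)
$$
extends holomorphically from $U_r(0)$ to $U_r(q)$.
\end{prop}

\begin{proof}
Drop the index $1$ from $a_1,c_1,\gamma_1,\epsilon_1,s_1$, and put
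\begin{align*}
G(x)&:=\sum_{k=-\epsilon}^{q-1}b_k(a,c)\gamma^k(s)_kx^{-s-k},\\
\psi(s,x)&:=c(x+\gamma-\gamma a)^{-s}-G(x)+cG(x+\gamma).
\end{align*}
The function $\psi$ is entire in $s$. Indeed, $k=-1$ occurs only when
$c=1$, and then the poles at $s=1$ cancel. For $\Re x>0$ and $|x|$ large,
the binomial theorem and the relation $(s)_k(s+k)_j=(s)_{k+j}$ give
$\psi=\sum_je_j\gamma^j(s)_jx^{-s-j}$, where
$$
\sum_je_jX^j=ce^{(a-1)X}-(1-ce^{-X})\sum_{k<q}b_k(a,c)X^k=O(X^q).
$$
Hence $\psi(s,x)=O(|x|^{-\Re s-q})$, locally uniformly in $s$.

Let $r\ge2$. Since $x_1=x_2+\gamma(m_1-a)$, telescoping gives
$$
\sum_{m_1\ge1}c^{m_1}x_1^{-s}-G(x_2)
=\sum_{m_1\ge1}c^{m_1-1}\psi\big(s,x_2+(m_1-1)\gamma\big)
$$
for $\Re s>1$. Multiply by $\prod_{j\ge2}c_j^{m_j}x_j^{-s_j}$ and sum
over $m_2,\ldots,m_r$. The left side becomes the difference in the
statement. The right side converges normally on compact subsets of
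$U_r(q)$, because $|x_2+(m_1-1)\gamma|\asymp n_1$.

For $r=1$, take $a=1$. In the same way,
$$
Z_1(s)-G(\alpha_1+\gamma)=\sum_{m\ge1}c^{m-1}\psi(s,\alpha_1+m\gamma)
$$
is holomorphic for $\Re s>1-q$. This gives the first assertion.
\end{proof}

Put $t_d:=s_1+\cdots+s_d$. The residue of $Z_r$ along $\Pi_{i,N}$ means
the restriction of $(t_i-\nu_i+N)Z_r$ to that hyperplane.

\begin{prop}\label{residue}
The function $Z_r$ is meromorphic on $\C^r$, with at most simple poles,
all along candidate hyperplanes. Its residue along a candidate
$\Pi_{i,N}$ is
$\gamma_i^{-1}\mathcal R_{i,N}\,Z_{r-i}(s_{i+1},\ldots,s_r)$, where
$\mathcal R_{1,0}=1$ and, for $i\ge2$,
$$
\mathcal R_{i,N}=
\sum_{\substack{k_d\ge-\epsilon_d\\k_1+\cdots+k_{i-1}=N-\nu_{i-1}}}
\ \prod_{d=1}^{i-1}b_{k_d}(a_d,c_d)\,\gamma_d^{k_d}\,
(t_d+k_1+\cdots+k_{d-1})_{k_d}.
$$
\end{prop}

\begin{proof}
We use induction on $r$ and Proposition \ref{reduction}, noting that the
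sets $U_r(q)$ exhaust $\C^r$. In the sum appearing there, $(s_1)_k$ has
a pole only if $k=-1$. This accounts for $\Pi_{1,0}$ and its residue. The
candidate hyperplane of index $(i-1,N')$ of
$Z_{r-1}(s_1+s_2+k,s_3,\ldots,s_r)$ has the equation
$t_i+k=\nu_i-\epsilon_1-N'$, so it is $\Pi_{i,N'+k+\epsilon_1}$. Adding
the residues given by the induction hypothesis over $k=k_1$ yields the
formula.
\end{proof}

Define
$$
S(a,c):=\{n\ge0\mid P_n(a,c)\ne0\}.
$$
This set always contains $0$.

\begin{prop}\label{criterion}
If $c_1=1$, then $\Pi_{1,0}$ is polar. A candidate $\Pi_{i,N}$ with
$i\ge2$ is polar if and only if
$$
N\in S(a_1,c_1)+\cdots+S(a_{i-1},c_{i-1}).
$$
\end{prop}

\begin{proof}
When all $\Re s_j>1$, the product $\Gamma(s_1)\cdots\Gamma(s_r)Z_r$ is
the absolutely convergent Mellin transform of the non-zero function
$$
e^{-\alpha_1y_1-\cdots-\alpha_ry_r}
\prod_{d=1}^r\frac{c_d}{e^{\gamma_d(y_1+\cdots+y_d)}-c_d}
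$$
on $(0,\infty)^r$. The Mellin transform is injective, so no function of
the form \eqref{general} vanishes identically. As
$t_1,\ldots,t_{i-1},s_{i+1},\ldots,s_r$ are coordinates on $\Pi_{i,N}$,
this hyperplane is polar exactly when $\mathcal R_{i,N}\not\equiv0$.

Let $i\ge2$. If $N$ is not in the sumset, every term of
$\mathcal R_{i,N}$ is zero. Otherwise, replace each $t_d$ by $Tt_d$,
divide by $T^{N-\nu_{i-1}}$ and let $T\to\infty$. The limit is
$\sum\prod_db_{k_d}(a_d,c_d)(\gamma_dt_d)^{k_d}$. Its monomials are
distinct and one of its coefficients is non-zero, so
$\mathcal R_{i,N}\not\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{triple}}

The case $c=1$ is the theorem of Brillhart and Dilcher, so let
$c\ne0,1$. Write
$$
F(X):=\frac{e^{aX}}{e^X-c}=\sum_{n\ge0}Q_n\frac{X^n}{n!},
\qquad Q_n=Q_n(a)=\frac{P_n(a,c)}{1-c}.
$$
We call $(a,c)$ a \emph{double point at $n$} if $Q_n=Q_{n-1}=0$, and a
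\emph{triple point at $n$} if also $Q_{n-2}=0$. Since
$\partial_aQ_n=nQ_{n-1}$, these conditions say that $a$ is a zero of
$P_n(\cdot,c)$ of multiplicity at least two, respectively three. They
are preserved by field isomorphisms. They are also preserved by
$(a,c)\mapsto(1-a,1/c)$, because
\begin{equation}\label{sym}
P_n(1-a,1/c)=(-1)^nP_n(a,c).
\end{equation}

For a prime $p$, we identify $\C$ with $\C_p$ by an arbitrary field
isomorphism. In this section $|\cdot|$ is the $p$-adic absolute value,
$\OO$ is its valuation ring and $\mm$ the maximal ideal. Congruences are
taken in $\OO$.

We record three identities. First, the expansion of $Q_n$ at $c=0$ is
\begin{equation}\label{series}
Q_n=\sum_{m\ge1}c^{m-1}(a-m)^n.
\end{equation}
It is valid in the open unit disc, complex or $p$-adic. Next, if
$V=\sum V_jX^j$, the coefficient of $X^k/k!$ in $V(X)e^{xX}$ is
$$
V^{[k]}(x):=\sum_{j=0}^kV_j\frac{k!}{(k-j)!}x^{k-j}.
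$$
Finally, if $C(X-\ell)F(X)=\sum h_kX^k/k!$ with constants $C$ and $\ell$,
then
\begin{equation}\label{hQ}
h_k=C(kQ_{k-1}-\ell Q_k),\qquad
\sum_{j=0}^kh_j\frac{\ell^j}{j!}=-C\,\frac{\ell^{k+1}}{k!}\,Q_k.
\end{equation}

\subsection{Some intermediate lemmas}

\begin{lem}\label{allp}
If $(a,c)$ is a double point at $n$, then for every prime $p$ we have
$|c|=1$ and $|1-c|>|p|^{2/(p-1)}$.
\end{lem}

\begin{proof}
Suppose $|c|<1$. By \eqref{series},
$$
\sum_{m\ge1}c^{m-1}(a-m)^{n-1}=\sum_{m\ge2}(m-1)c^{m-1}(a-m)^{n-1}=0.
$$
If $|a-1|\ge1$, the term $m=1$ strictly dominates the first sum. If
$|a-1|<1$, the term $m=2$ strictly dominates the second. Both are
impossible, and \eqref{sym} then excludes $|c|>1$.

Put $R:=|p|^{1/(p-1)}$, so that $|k!|\ge R^{k-1}$ for $k\ge1$. Suppose
$|1-c|\le R^2$. Then $c=e^\ell$ with $|\ell|\le R^2$. The $j$-th
coefficient of $(e^X-1)/X$ has absolute value at most $R^{-j}$. The same
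is therefore true of its reciprocal $\beta(X)$, and of
$V(X):=\beta(X-\ell)/\beta(-\ell)$. With $C=c/\beta(-\ell)$ we have
$C(X-\ell)F(X)=V(X)e^{aX}$. Thus \eqref{hQ} holds with
$h_k=V^{[k]}(a)$, and $h_n=0$.

If $|a|>1/R$, the term $a^n$ strictly dominates $V^{[n]}(a)$, a
contradiction. If $|a|\le1/R$, then $h_0=1$ and
$|h_j\ell^j/j!|\le R^j/|j!|<1$ for $j\ge1$. The second identity in
\eqref{hQ} now gives $Q_n\ne0$, again a contradiction.
\end{proof}

From now on, $p=2$ unless stated otherwise.

\begin{lem}\label{two}
Let $V\in1+X\OO[[X]]$, let $c$ be a unit, and put
\begin{equation}\label{hV}
h_k:=V^{[k]}(a+1)+c\,V^{[k]}(a).
\end{equation}
Suppose $h_n=h_{n-1}=0$ for some $n\ge2$. Then $n$ is even, the numbers
$a$, $a+1$ and $h_{n-2}$ are units, and with $t:=1+1/a$ we have
\begin{equation}\label{cong}
a^2+a\equiv V_1,\qquad t^n\equiv c\pmod 2.
\end{equation}
\end{lem}

\begin{proof}
Suppose $|a|>1$. We have $V^{[k]}(x)=x^kA_k(1/x)$ with
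$A_k\in1+X\OO[X]$, and $1/(a+1)\equiv1/a\pmod{a^{-2}}$. Hence
$t^k\equiv-c\pmod{a^{-2}}$ for $k=n-1$ and $k=n$. This gives
$t\equiv1\pmod{a^{-2}}$, which is false. So $a\in\OO$.

Put $g_k:=(a+1)^k+ca^k$. Then $h_k\equiv g_k+kV_1g_{k-1}\pmod2$. If $n$
were odd, we would get $g_{n-1}\equiv g_n\equiv0\pmod2$. This is
impossible, since one of
$$
g_n-ag_{n-1}=(a+1)^{n-1},\qquad (a+1)g_{n-1}-g_n=ca^{n-1}
$$
is a unit. So $n$ is even and $(a+1)^n\equiv ca^n\pmod2$. It follows
that $a$ and $a+1$ are units, that $t^n\equiv c$, and that
$$
g_{n-1}\equiv\frac{ca^n}{a^2+a},\qquad
h_{n-2}\equiv g_{n-2}\equiv\frac{ca^n}{(a^2+a)^2}\pmod2.
$$
Thus $h_{n-2}$ is a unit, and $h_{n-1}=0$ gives $a^2+a\equiv V_1$.
\end{proof}

To apply this lemma, put
$$
u:=\frac{1-c^2}2,\qquad
W(X):=\frac{e^{2X}-1}{2X}=\sum_{j\ge0}\frac{2^jX^j}{(j+1)!}
\in1+X\Z_2[[X]].
$$
Then
\begin{equation}\label{dist}
2\big(u+XW(X)\big)F(X)=(e^{2X}-c^2)F(X)=e^{(a+1)X}+ce^{aX}.
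\end{equation}
We also note that
\begin{equation}\label{cube}
t^3-1=(3a^2+3a+1)/a^3.
\end{equation}

\begin{lem}\label{near}
At a double point we have $|u|\le1$, so that $c\equiv1\pmod\mm$, and we
have $c\ne\pm\iota$. At a triple point, $|u|<1$.
\end{lem}

\begin{proof}
By Lemma \ref{allp}, $c$ is a unit. Suppose $|u|\ge1$, and take
$V=u/(u+XW)$ in Lemma \ref{two}. Then $V_1=-1/u$, and $h_k=2uQ_k$ by
\eqref{dist}. Since $a^2+a$ is a unit, \eqref{cong} gives $|u|=1$. Since
$h_{n-2}\ne0$, the point is not triple. If $c=\pm\iota$, then $u=1$, and
\eqref{cong} and \eqref{cube} give $c^3\equiv t^{3n}\equiv1\pmod2$. This
is false, as $|1\pm\iota|=|2|^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{triple}}

The only roots of unity congruent to $1$ modulo $2$ are $\pm1$. So the
second assertion of the theorem follows from Lemma \ref{near}.

For the first, suppose that $(a,c)$ is a triple point at $n$. As
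$|u|<1$, we can write $c^2=e^{2\ell}$ with $|\ell|=|u|$. Then
$e^{2X}-c^2=2c^2(X-\ell)W(X-\ell)$. Put
$$
V(X):=\frac{W(-\ell)}{W(X-\ell)},\qquad C:=2c^2W(-\ell).
$$
The coefficients of $V$ are power series in $\ell$ over $\Z_2$, and
$V\equiv1-X+\frac13X^2+\cdots\pmod\ell$. By \eqref{dist}, the numbers
\eqref{hV} satisfy \eqref{hQ}. Hence $h_n=h_{n-1}=0$, and Lemma
\ref{two} applies.

\smallskip
\emph{Step 1: $c\equiv-1\pmod4$.}
Let $I$ be the ideal $(2,\ell)$ of $\OO$. By \eqref{cong} and
\eqref{cube},
\begin{equation}\label{omega}
a^2+a+1\equiv0,\qquad t^3\equiv1\pmod I.
\end{equation}
Modulo $\mm$ we have $t\not\equiv1$ and $t^n\equiv c\equiv1$, so
$3\mid n$. Thus $6\mid n$, and therefore $t^n\equiv1\pmod{I^2}$.

Suppose $|\ell|^2>|2|$. Since $Q_{n-2}=0$, \eqref{hQ} gives
$$
h_{n-2}=-\sum_{j=1}^{n-2}\frac{(n-2)!}{(n-2-j)!}\,\ell^{-j}h_{n-2-j}.
$$
As $n-2$ is even, the quotient of factorials is divisible by
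$2^{\lceil j/2\rceil}$. So the right side lies in $\mm$, whereas
$h_{n-2}$ is a unit.

Consequently $I^2\subset2\OO$ and $c\equiv t^n\equiv1\pmod2$. This gives
$u\in2\OO$, hence $I=2\OO$ and $t^n\equiv1\pmod4$. Now
$V_1\equiv V_2\equiv1\pmod2$, the integer $n$ is even, and
$4\mid n(n-1)(n-2)$. Both $x=a$ and $x=a+1$ satisfy
$x+1\equiv x^2\pmod2$, so for both of them
$$
V^{[n]}(x)\equiv x^n\Big(1+n\,\frac{x+1}{x^2}\Big)\equiv(1+n)x^n\pmod4.
$$
Therefore $h_n=0$ gives $c\equiv-t^n\equiv-1\pmod4$. In particular
$\ell=\log(-c)$.

\smallskip
\emph{Step 2: the only triple points at $n$ are $(a,c)$ and $(1-a,1/c)$.}
These two points are distinct, since $a\in\OO$. By \eqref{omega}, the
first coordinate of a triple point lies in one of two classes modulo
$\mm$. So it suffices to rule out a triple point $(a',c')\ne(a,c)$ at
$n$ with $a'\equiv a\pmod\mm$. For such a point put
$$
\delta:=\max(|a-a'|,|c-c'|),\qquad \ell':=\log(-c').
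$$
Then $0<\delta<1$ and $|\ell-\ell'|=|c-c'|$.

Regard $h_k$ as a power series over $\Z_2$ in three independent
variables $a,c,\ell$. For $k=n$ and $k=n-1$ it vanishes at both
$(a,c,\ell)$ and $(a',c',\ell')$. Taylor's formula gives
$$
\big|(a'-a)\,\partial_ah_k+(c'-c)\,\partial_ch_k
+(\ell'-\ell)\,\partial_\ell h_k\big|\le\delta^2 .
$$
The congruence $h_n\equiv(a+1)^n+ca^n\pmod2$ holds coefficientwise. So
$\partial_ah_n$ and $\partial_\ell h_n$ lie in $2\OO$, while
$\partial_ch_n$ is a unit. Taking $k=n$, we get $|c-c'|<\delta$. Next,
$\partial_ah_{n-1}=(n-1)h_{n-2}$ is a unit. Taking $k=n-1$, we get
$|a-a'|<\delta$. This contradicts the definition of $\delta$.

\smallskip
\emph{Step 3: conclusion.}
The automorphisms of $\C$ permute the two triple points. Hence
$[\Q(a,c):\Q]\le2$, and $z:=c+1/c$ is rational. By Lemma \ref{allp}, $z$
is an integer, and $z-2=(1-c)^2/c$ is divisible neither by $9$ nor by any
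prime $p\ge5$. By Step 1, $z+2=(1+c)^2/c$ is divisible by $16$. Thus
$z-2$ divides $12$ and is congruent to $-4$ modulo $16$. It follows that
$z=14$ or $z=-2$.

If $z=14$, we may take $c=7-4\sqrt3$. Then $a\in\Q(\sqrt3)$ is real and
$n$ is even, so \eqref{series} gives $Q_n>0$. If $z=-2$, then $c=-1$ and
$\ell=0$, so \eqref{hQ} gives $h_{n+1}=h_n=0$. As $n+1$ is odd, this
contradicts Lemma \ref{two}. Hence there is no triple point. \qed

\section{Proof of Theorem \ref{real}}

We return to the complex absolute value. By \eqref{sym} and complex
conjugation, we may assume that $0\le a\le2$ and
$c=e^{\iota(\pi-\eta)}$ with $0<\eta<\pi$. Suppose $P_n(a,c)=0$.

\subsection{Case 1: $n\ge8$}

Write $a=b$ or $a=b+1$ with $0\le b\le1$, and put
$$
\phi(\theta):=\frac{e^{\iota b\theta}}{(\iota\theta)^{n+1}},\qquad
A_\pm:=\sum_{k\ge0}\phi\big((2k+1)\pi\pm\eta\big).
$$
The function $e^{bX}/(e^X-c)$ is bounded at a fixed distance from its
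poles. Summing the residues of its product with $X^{-n-1}$ gives the
classical Fourier expansion (see also \cite{NRV})
$$
c\,Q_n(b)/n!=-A_--\overline{A_+}.
$$
Also $Q_n(b+1)=cQ_n(b)+b^n$. In either case we get
$A_-+\overline{A_+}=\kappa$ for a real $\kappa$ with
$0\le\kappa\le1/n!$. Then $A_--A_+$ is real and $A_-+A_+-\kappa$ is
purely imaginary. Hence
\begin{equation}\label{orth}
\Re\Big((A_--A_+)\,\overline{(A_-+A_+-\kappa)}\Big)=0.
\end{equation}

Let $\phi_\pm:=\phi(\pi\pm\eta)$. By convexity,
\begin{align*}
\Delta&:=|\phi_-|-|\phi_+|
=\int_{\pi-\eta}^{\pi+\eta}\frac{n+1}{\theta^{n+2}}\,d\theta
\ge\frac{2\eta(n+1)}{\pi^{n+2}},\\
\Sigma&:=|\phi_-|+|\phi_+|\ge\frac2{\pi^{n+1}}.
\end{align*}
For $\theta>0$ we have
$|\phi'(\theta)|\le(1+\theta/9)(n+1)\theta^{-n-2}$, and this bound
decreases in $\theta$. In particular $|\phi_--\phi_+|\le2\Delta$. Write
$$
A_--A_+=\phi_--\phi_++e_1,\qquad A_-+A_+-\kappa=\phi_-+\phi_++e_2.
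$$
Using $1+2k\pi/9\le2k$ and $\pi^{n+1}/n!\le\pi^9/8!<0.74$, we get
\begin{align*}
|e_1|&\le2\eta(n+1)\sum_{k\ge1}\frac{2k}{(2k\pi)^{n+2}}
\le\Delta\sum_{k\ge1}(2k)^{-9}<0.01\,\Delta,\\
|e_2|&\le\frac1{n!}+\sum_{k\ge1}\frac2{(2k\pi)^{n+1}}<0.4\,\Sigma.
\end{align*}
The real part of $(\phi_--\phi_+)\overline{(\phi_-+\phi_+)}$ is
$\Delta\Sigma$. So the left side of \eqref{orth} is at least
$(1-2\cdot0.4-0.01\cdot1.4)\Delta\Sigma>0$, a contradiction.

\subsection{Case 2: $n\le7$}

Put $\xi:=2a-1$, $\tau:=\tan(\eta/2)>0$, $Y:=\xi^2\le9$ and $t:=\tau^2$.
Since $1/(1-c)=(1+\iota\tau)/2$, the exponential generating function of
$2^nP_n(a,c)$ is $e^{\xi X}/(\cosh X+\iota\tau\sinh X)$. Therefore
$$
2^nP_n(a,c)=\sum_{k=0}^n\binom nk(-\iota)^kD_k\,\xi^{n-k},
$$
where $\sum D_kX^k/k!=1/(\cos X-\tau\sin X)$. From $D_0=1$ and
$D_{k+1}=\tau D_k+(1+\tau^2)\,dD_k/d\tau$ we find
\begin{gather*}
D_1=\tau,\quad D_2=1+2t,\quad D_3=\tau(5+6t),\quad D_4=5+28t+24t^2,\\
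D_5=\tau(61+180t+120t^2),\quad D_6=61+662t+1320t^2+720t^3,\\
D_7=\tau(1385+7266t+10920t^2+5040t^3).
\end{gather*}
As $D_n>0$, we have $\xi\ne0$. For $n=1,2$ the imaginary part of
$2^nP_n$ is $-\tau$ or $-2\xi\tau$, which is non-zero. For $3\le n\le7$,
let $f$ and $g$ be the real and imaginary parts with their non-zero
monomial factors removed. We check that they do not both vanish.

For $n=3$, we have $f=Y-3-6t$ and $g=3Y-5-6t$, so $g-3f=4+12t>0$.

For $n=4$, we have $f=Y^2-6D_2Y+D_4$ and $g=Y-5-6t$. If $g=0$, then
$f=-8t-12t^2<0$.

For $n=5$, we have $f=Y^2-10D_2Y+5D_4$ and
$g=5Y^2-(10D_3Y-D_5)/\tau$. So $5f-g=64+40t(13-Y)+480t^2>0$.

For $n=6$, we have
\begin{align*}
f&=(Y-5)^3+64+t\big(808-30(Y-7)^2\big)+t^2(360Y-1320-720t),\\
g&=3Y^2-50Y+183+60t(9-Y)+360t^2.
\end{align*}
The quadratic $3Y^2-50Y+183$ is positive for $Y\le5$ and always exceeds
$-26$. So $g=0$ forces $5<Y\le9$ and $t<1/2$, and then $f>0$.

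For $n=7$, we have
\begin{align*}
f&=Y^3-21D_2Y^2+35D_4Y-7D_6,\\
g&=7Y^3-(35D_3Y^2-21D_5Y+D_7)/\tau.
\end{align*}
If $Y\le1$, then $f\le1+35D_4-7D_6<0$. If $1<Y\le9$, then
$$
g-f=(Y-1)\big(6Y^2-148Y+958+t(2632-168Y)+1680t^2\big)>0,
$$
because $6Y^2-148Y+958$ has negative discriminant. \qed

\section{Proofs of Theorem \ref{main} and Theorem \ref{complex}}

By Proposition \ref{criterion}, we have to compute sums of sets
$S(a,c)$. If one of two such sets contains $0$, $1$ and $2$, then
Theorem \ref{triple} shows that their sum contains every $N\ge0$. So we
first study what happens when $P_1$ or $P_2$ vanishes.

\subsection{Zeros of $P_1$ and $P_2$}

Let $c\ne0,1$, and put
$$
y:=\frac1{1-c},\qquad x:=a-y,\qquad v:=y(1-y)\ne0,\qquad w:=1-2y.
$$
Then $P_n=\sum_k\binom nkM_k(y)x^{n-k}$, where
$$
M(X):=\frac{e^{yX}}{1+y(e^X-1)}=\sum_{k\ge0}M_k(y)\frac{X^k}{k!}.
$$
Differentiation gives $\partial_XM=v(\partial_yM-XM)$, that is,
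\begin{equation}\label{rec}
M_{k+1}=v\,(M_k'-kM_{k-1}).
\end{equation}
Thus $M_0=1$, $M_1=0$ and
\begin{gather*}
M_2=-v,\qquad M_3=-vw,\qquad M_4=5v^2-vw^2,\\
M_5=18v^2w-vw^3,\qquad M_6=-61v^3+47v^2w^2-vw^4.
\end{gather*}
In particular $P_1=x$ and $P_2=x^2-v$.

\begin{lem}\label{one}
If $P_1(a,c)=0$, then $(a,c)$ is not a double point at any $n$.
\end{lem}

\begin{proof}
Here $P_n=M_n(y)$ and $M_2\ne0$. We use the classical interlacing
argument for Eulerian polynomials. For $n\ge2$ write
$M_n=(-1)^{n-1}vR_n$. By \eqref{rec},
$$
R_2=1,\qquad R_3=2y-1,\qquad R_{n+1}=-(vR_n)'-nvR_{n-1}\quad(n\ge3).
$$
Hence $\deg R_n\le n-2$, $R_n(0)=(-1)^n$ and $R_n(1)=1$. We claim that,
for $n\ge3$, the polynomial $R_n$ has $n-2$ distinct zeros in $(0,1)$,
and that $R_n'R_{n-1}>0$ at each of them. This implies that $R_n$ and
$R_{n-1}$ have no common complex zero, which proves the lemma.

The claim is clear for $n=3$. Assume it for $n$. Let
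$y_1<\cdots<y_{n-2}$ be the zeros of $R_n$, and put $y_0=0$ and
$y_{n-1}=1$. At a zero of $R_n$, the value
$R_{n+1}=-v(R_n'+nR_{n-1})$ has the sign of $-R_n'$. Together with the
values at $0$ and $1$, this shows that $R_{n+1}(y_j)$ has sign
$(-1)^{n-1-j}$ for $0\le j\le n-1$. So $R_{n+1}$ has exactly one zero in
each interval $(y_{j-1},y_j)$, and it is simple. At that zero both
$R_{n+1}'$ and $R_n$ have sign $(-1)^{n-1-j}$.
\end{proof}

Put $(a_*,c_*):=\big((1+\sqrt2)/2,\ 2\sqrt2-3\big)$.

\begin{lem}\label{run}
Let $(a,c)$ be a double point at $N$, with $|c|\le1$. Then either
$S(a,c)$ contains three consecutive integers not exceeding $N$, or $N=3$
and $(a,c)=(a_*,c_*)$. Moreover, $S(a_*,c_*)\cap[0,3]=\{0,1\}$.
\end{lem}

\begin{proof}
By Lemma \ref{one}, $P_1\ne0$, so $N\ge3$. If $P_2\ne0$, we take
$0,1,2$. Suppose then that $x^2=v$, and put $\rho:=w/x$. Since
$w^2=1-4v$, we have
\begin{equation}\label{rho}
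\rho^2+4=1/v=-(1-c)^2/c.
\end{equation}
The values of $M_k$ above give
\begin{align*}
P_3&=-x^3(\rho+2),& P_5&=-x^5(\rho^3+5\rho^2-8\rho-16),\\
P_4&=-x^4\rho(\rho+4),& P_6&=-x^6\rho(\rho^3+6\rho^2-32\rho-88).
\end{align*}

We show that $P_4P_5\ne0$. If $\rho=0$, then $c=-1$ and $a\in\{0,1\}$.
This is not a double point, since for odd $n$,
$$
E_n(0)=-E_n(1)=2(1-2^{n+1})B_{n+1}(0)/(n+1)\ne0.
$$
If $\rho=-4$, then $(1-c)^2/c=-20$, which contradicts Lemma \ref{allp}
for $p=5$. The cubic in $P_5$ has no root modulo $5$, so it is
irreducible over $\Q$. It is congruent to $\rho^2(\rho+1)$ modulo $2$,
so one of its roots in $\C_2$ is a unit. If $P_5=0$, we can therefore
identify $\C$ with $\C_2$ in such a way that $\rho$ is a unit. Then
$1-c$ is a unit by \eqref{rho} and Lemma \ref{allp}, contrary to Lemma
\ref{near}.

If $\rho\ne-2$, it follows that $3,4,5\in S(a,c)$, and so $N\ge7$. If
$\rho=-2$, then $P_6=-16x^6$, so $4,5,6\in S(a,c)$, and either $N\ge8$ or
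$N=3$. Finally, the equations $P_2=P_3=0$ are equivalent to
$c^2+6c+1=0$ and $a=2y-\frac12$. Their only solution with $|c|\le1$ is
$(a_*,c_*)$, and there $P_1\ne0$.
\end{proof}

\subsection{Sums of two sets}

\begin{prop}\label{sumset}
Let $a,a'\in\C$ and $0<|c|,|c'|\le1$. An integer $N\ge0$ lies outside
$S(a,c)+S(a',c')$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $N=1$ and $P_1(a,c)=P_1(a',c')=0$;
\item[(b)] $N$ is odd, $a=a'=1/2$ and $c,c'\in\{1,-1\}$;
\item[(c)] $N=3$ and $(a,c)=(a',c')=(a_*,c_*)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $p_k:=P_k(a,c)$ and $p_k':=P_k(a',c')$. By Lemma \ref{one} and the
theorem of Brillhart and Dilcher,
\begin{equation}\label{nogap}
\text{if $p_1=0$ or $c=1$, then no two consecutive $p_k$ vanish.}
\end{equation}
Together with \eqref{sym}, this shows that $S(1/2,\pm1)$ is the set of
even integers $n\ge0$. With Lemma \ref{run}, it follows that each of
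(a), (b) and (c) is sufficient.

Conversely, suppose that $p_kp_{N-k}'=0$ for $0\le k\le N$. Then $N\ge1$
and $p_N=p_N'=0$. If $N=1$, we have (a). So let $N\ge2$.

Assume first that one of $p_1,p_1'$ is non-zero, say $p_1'$. Then
$p_{N-1}=p_N=0$, so $p_1\ne0$ and $c\ne1$ by \eqref{nogap}. The same
argument now applies with the two pairs exchanged. Hence both are double
points at $N$. If $S(a,c)$ contained three consecutive integers not
exceeding $N$, three consecutive $p_k'$ would vanish, contrary to
Theorem \ref{triple}. The same holds for $S(a',c')$, and Lemma \ref{run}
gives (c).

Assume next that $p_1=p_1'=0$. By \eqref{nogap}, $p_2'\ne0$, so $N\ge3$
and $p_{N-2}=0$. By \eqref{nogap} again, $p_{N-3}\ne0$, so $p_3'=0$.
Likewise $p_3=0$. If $c=1$, then $p_1=0$ gives $a=1/2$. If $c\ne1$, then
$p_1=p_3=0$ gives $x=w=0$, that is, $(a,c)=(1/2,-1)$. The same applies
to $(a',c')$. Both sets then consist of the even integers, so $N$ is odd
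and we have (b).
\end{proof}

\subsection{Proof of Theorem \ref{complex}}

Propositions \ref{residue} and \ref{criterion}, together with Theorem
\ref{triple}, give all the assertions except the one for $i\ge3$. Let
$i\ge3$ and put $S_d:=S(a_d,c_d)$. In cases (a), (b) and (c) of the
theorem, the sets $S_d$ with $d<i$ respectively omit $1$, contain only
even integers, and meet $[0,3]$ in $\{0,1\}$. In each case
$N\notin S_1+\cdots+S_{i-1}$, so $\Pi_{i,N}$ is not polar.

Conversely, suppose $N\notin S_1+\cdots+S_{i-1}$. Every $S_d$ contains
$0$, so $N\notin S_1+S_d$ for $2\le d<i$. If $N=1$, this is case (a).
Otherwise Proposition \ref{sumset} shows that either (b) holds, or $N=3$
and $(a_d,c_d)=(a_*,c_*)$ for all $d<i$. In the latter case every $S_d$
contains $1$. Since $3=1+1+1$, we must have $i=3$, which is case (c).
\qed

\subsection{Proof of Theorem \ref{main}}

We apply Theorem \ref{complex} with $\gamma_j=1$ and $|c_j|=1$. Case (c)
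cannot occur, since $|c_*|<1$. We have $\Re(1/(1-c))=1/2$ when $|c|=1$
and $c\ne1$. So either of (a) and (b) would give
$\alpha_3-\alpha_1=a_1+a_2=1$, which is impossible. Thus all candidates
with $i\ne2$ are polar.

For $i=2$, note that $a_1=\alpha_2-\alpha_1\in(-1,1)$. By Theorem
\ref{real}, $P_N(a_1,c_1)$ can vanish only if $c_1=\pm1$. As $c_2=1$,
this means $\lambda_1=\lambda_2=0$ or $\lambda_1=\lambda_2=1/2$. In these
two cases $P_N(\cdot,c_1)$ is $B_N$ and $E_N$ respectively. \qed

\subsection{A particular case}

Inkeri \cite{KI} proved that the rational zeros of $B_n$ are $1/2$ for
odd $n$, and $0$ and $1$ for odd $n\ge3$. Brillhart \cite{JB} proved that
those of $E_n$ are $1/2$ for odd $n$, and $0$ and $1$ for even $n\ge2$.
Inserting these in Theorem \ref{main}, we obtain the following list.

\begin{cor}
Let $r\ge2$, let $\lambda_j,\alpha_j\in[0,1)$, and suppose that
$\alpha_2-\alpha_1$ is rational. The candidate hyperplanes of $L_r$ which
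are not polar are exactly the following:
$$
\begin{array}{c|c|l}
(\lambda_1,\lambda_2)&\alpha_2-\alpha_1&\text{value of }s_1+s_2\\ \hline
(0,0)\text{ or }(1/2,1/2)&0&-1,-3,-5,\ldots\\
(0,0)&1/2&1,-1,-3,\ldots\\
(1/2,1/2)&1/2&0,-2,-4,\ldots
\end{array}
$$
\end{cor}

\begin{rmk}
For irrational shifts, two adjacent candidates can disappear together,
which never happens for multiple Hurwitz zeta functions. Take
$\lambda_1=\lambda_2=1/2$ and $\alpha_2-\alpha_1=(1-\sqrt5)/2$. This is a
common zero of $E_4$ and $E_5$, so neither $s_1+s_2=-3$ nor
$s_1+s_2=-4$ is polar.
\end{rmk}

\end{document}
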